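\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}

\def\ch#1{{\rm\bf H}_{\mathbb C}^{#1}}
\def\pu#1{{\rm PU}(#1,1)}
\def\herm#1{\langle #1\rangle}
\def\hherm#1{\langle\!\langle #1\rangle\!\rangle}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\A{\mathbb A}
\def\M{\mathcal M}
\def\W{\mathcal W}
\def\X{\mathcal X}
\def\Heis{\mathcal H}
\def\Sym{\mathfrak S}
\def\kk{\mathfrak k}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rank}

\newenvironment{proof}[1][Proof]{\par\noindent{\sc #1}:}{\hfill\rule{1mm}{3mm}\par\vspace{2mm}}
\newtheorem{co}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\title{On the topology of the moduli space of points in the boundary of complex hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
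\noindent Let $\M(n,m)$ be the space of ${\rm PU}(n,1)$-congruence classes of ordered $m$-tuples of distinct points of $\partial\ch{n}$. Cunha and Gusevskii described it by equations and inequalities. We study its topology for all $n\geq 2$ and $m\geq 3$. We show that $\M(2,4)$ is a $4$-sphere with three punctures, decide when $\M(n,m)$ is a manifold, and compute its integral cohomology together with the action of the symmetric group. After one suspension, $\M(n,m)$ becomes an explicit wedge of Thom spaces. No suspension is needed if $m\leq 2n+1$, and this bound is sharp for $n=2$. For every $n$ the suspension is needed when $m$ is large: although $\M(n,m)$ is rationally a wedge of spheres, its Lusternik--Schnirelmann category tends to infinity with $m$.
\end{abstract}

\quad {\sl MSC:} 51M10; 55R80; 55M30; 55P91; 32M15

\quad {\sl Keywords:} Complex hyperbolic space; Moduli space; Cartan's invariant; Gram matrix; Homotopy type.

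\section*{Introduction}

A basic question of complex hyperbolic geometry is to understand the space $\M(n,m)$ of ordered $m$-tuples of distinct points of $\partial\ch{n}$ modulo the diagonal action of $\pu{n}$, with the quotient topology. The question has two parts: to find invariants that classify the tuples, and to say what kind of space the classes form. For $n=1$ the space is a disjoint union of cells, one for each cyclic order of the points. For $m=3$ and $n\geq2$ it is the interval $[-\pi/2,\pi/2]$, parametrized by Cartan's invariant, see Goldman \cite{Go}. From now on $n\geq 2$ and $m\geq 3$.

\vspace{2mm}

Quadruples were studied by Falbel and Platis \cite{FP}, Parker and Platis \cite{PP}, and Cunha and Gusevskii \cite{CG1}. We recall the main theorem of \cite{CG1}. If $P_i\in\C^{n,1}$ are null lifts of the points $p_i$, the Cartan invariants and two of the Kor\'anyi--Reimann cross-ratios are
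$$\A_{ijl}=\arg\bigl(-\herm{P_i,P_j}\herm{P_j,P_l}\herm{P_l,P_i}\bigr)\in[-\pi/2,\pi/2],$$
$$X_1=\frac{\herm{P_3,P_1}\herm{P_4,P_2}}{\herm{P_4,P_1}\herm{P_3,P_2}},\qquad
X_2=\frac{\herm{P_2,P_1}\herm{P_4,P_3}}{\herm{P_4,P_1}\herm{P_2,P_3}}.$$
For $n\geq 3$, the map $(X_1,X_2,\A_{123})$ is a homeomorphism of $\M(n,4)$ onto the set of $(X_1,X_2,A)\in(\C\setminus\{0\})^2\times\R$ such that
\begin{equation}\label{cg1}
|X_1|^2+|X_2|^2+1-2{\rm Re}(X_1+X_2)-2{\rm Re}(X_1\overline X_2e^{-2iA})\leq 0,
\end{equation}
\begin{equation}\label{cg2}
|A|\leq \pi/2,\qquad {\rm Re}(X_1e^{-iA})\geq 0.
\end{equation}
The same holds for $\M(2,4)$ with equality in (\ref{cg1}), see \cite[Theorems B and C]{CG1}.

\vspace{2mm}

In \cite{CG2}, Cunha and Gusevskii gave a description of this kind for all $n$ and $m$. Quaternionic versions are due to Cao \cite{Cao} and to Gou and Jiang \cite{GJ}. Geometric structures on open subsets of $\M(2,4)$ were constructed in \cite{FP} and by Platis and Sun \cite{PS}. These works settle the first part of the question. As far as we know, the homotopy type and the Betti numbers of $\M(n,m)$ have not been determined.

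The closest work on the second part concerns real hyperbolic space. Botvinnik and Suciu \cite{BS} construct convex models for the moduli spaces of points on a sphere modulo the M\"obius group. They prove contractibility when the dimension is large, and compute the rational cohomology with compact supports in several further ranges.

\vspace{2mm}

Our first result replaces (\ref{cg1}) and (\ref{cg2}) by a single quadric. For a quadruple, put
$$(l_1,l_2,l_3)=\frac{(|X_2|,|X_1|,1)}{|X_1|+|X_2|+1},$$
$$\theta_1=\A_{123}-\A_{124},\qquad \theta_2=\A_{123}+\A_{134},\qquad \theta_3=\A_{134}-\A_{124},$$
and $y_i=2\sqrt{l_jl_k}\,\sin(\theta_i/2)$, where $\{i,j,k\}=\{1,2,3\}$.

\vspace{2mm}

\noindent{\bf Theorem A} \ {\sl The map $(l,y)$ is a homeomorphism of $\M(2,4)$ onto the $4$-sphere
$$l_1+l_2+l_3=1,\qquad 2|l|^2+|y|^2=1$$
in $\R^3\times\R^3$, with the three points where $l_1l_2l_3=0$ removed. For $n\geq3$, it is a homeomorphism of $\M(n,4)$ onto the closed $5$-ball bounded by this sphere, with the same three points removed.}

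\vspace{2mm}

Thus $\M(2,4)$ is homeomorphic to $\R^4$ minus two points. In particular it is a manifold, also along the locus that is singular in the coordinates of \cite{CG1}.

For general $m$, let $\mathcal E_m$ be the compact convex set of positive semidefinite Hermitian $m\times m$ matrices $C=(c_{ij})$ with diagonal entries $1$ and row sums $0$.

\vspace{2mm}

\noindent{\bf Theorem B} \ {\sl $\M(n,m)$ is homeomorphic, equivariantly for the symmetric group $\Sym_m$, to
$$\{C\in\mathcal E_m:\ \rk C\leq n,\ \ c_{ij}\neq1 \text{ for } i\neq j\}.$$
For $m\leq n+1$, this is a convex manifold with boundary of dimension $m^2-3m+1$. For $m=n+2$, it is an open subset of a sphere of dimension $m^2-3m$. For $m\geq n+3$, it is not a topological manifold, with or without boundary.}

\vspace{2mm}

Our main results are the next two theorems. For $j\geq n$, let $\gamma$ be the tautological bundle over the Grassmannian $\Gr_{n-1}(\C^{j-1})$, and let ${\rm Herm}(\gamma)$ be its bundle of Hermitian endomorphisms. Let ${\rm Th}_j$ be the Thom space of ${\rm Herm}(\gamma)\oplus\gamma$. Define integers $e_j$ and a space $\W(n,m)$ by
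$$\prod_{i=1}^{m-2}(1+it)=\sum_je_jt^j,\qquad \W(n,m)=\bigvee_{j=n}^{m-2}\ \bigvee_{e_j\ {\rm copies}}{\rm Th}_j .$$
An empty wedge is a point.

Let $\Lambda$ be the set of cyclic orders of $\{1,\dots,m\}$, and let $R$ be the ring of functions $\Lambda\to\Z$. A tuple contained in a chain has a cyclic order, and on such tuples $h_{ijl}=\frac12+\frac1\pi\A_{ijl}\in\{0,1\}$ depends only on that order. Let $F_d\subset R$ consist of the integer polynomials of degree at most $d$ in the functions $h_{ijl}$.

\vspace{2mm}

\noindent{\bf Theorem C} \ {\sl $\M(n,m)$ is simply connected, and $\Sigma\M(n,m)\simeq\Sigma\W(n,m)$. Its reduced integral cohomology is free and lies in the degrees $n^2-1+2d$, $d\geq0$. As $\Z[\Sym_m]$-modules,
$$H^{n^2-1+2d}(\M(n,m);\Z)\ \cong\ \bigoplus_\lambda R/F_{n-1+\lambda_1},$$
where $\lambda$ runs over the partitions of $d$ into at most $n-1$ parts, and $\lambda_1$ is the largest part ($\lambda_1=0$ if $d=0$). All products of classes of positive degree vanish, and $\M(n,m)$ has the rational homotopy type of a wedge of spheres.}

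\vspace{2mm}

Theorem C suggests that $\M(n,m)$ is itself homotopy equivalent to $\W(n,m)$. This holds in a range, but it eventually fails in every dimension. We write $\cat$ for the Lusternik--Schnirelmann category, normalized to be $0$ for a point.

\vspace{2mm}

\noindent{\bf Theorem D} \ {\sl For each $n\geq2$ there is an integer $\mu(n)\geq 2n+1$ such that $\M(n,m)\simeq\W(n,m)$ if and only if $m\leq\mu(n)$. We have $\mu(2)=5$. Moreover, for each $n\geq 2$,
$$\lim_{m\to\infty}\cat\M(n,m)=\infty .$$}

For example, $\M(n,n+2)$ is homotopy equivalent to a wedge of $n!$ spheres of dimension $n^2-1$, while $\M(2,6)$ is not homotopy equivalent to any suspension. We do not determine $\mu(n)$ for $n\geq3$. The proof that it is finite uses the Segal conjecture and gives no explicit upper bound.

\vspace{2mm}

Several of our tools are known. The barycenter used for Theorem B goes back to Douady and Earle \cite{DE} and to Besson, Courtois and Gallot \cite{BCG}. Its relation to closed polygons is developed in \cite{KLM}, and the model in Theorem B is the complex counterpart of the balanced model of \cite{BS}. The filtration $F_d$ is that of Varchenko and Gelfand \cite{VG}. Moseley \cite{Mo} and Moseley, Proudfoot and Young \cite{MPY} related it, and its cyclic form, to the circle-equivariant cohomology of configurations in $\R^3$. This is close to the case $n=2$ of our cohomology formula. The splitting in Section 2.3 is an easy consequence of Cohen's computation \cite{Co}; Dugger and Hazel \cite{DH} proved a version in Bredon cohomology for finite groups.

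Section 1 reduces the problem to configurations in the Heisenberg group. Section 2 collects the facts on Gram matrices, cyclic orders and direction maps that we use. Theorems A, B, C and D are proved in Sections 3.1, 3.2, 3.3 and 3.4.

\section{The boundary of complex hyperbolic space and the Heisenberg group}

A reference for this section is \cite{Go}. In the ball model, $\partial\ch{n}$ is the unit sphere of $\C^n$, and the stabilizer of the origin in $\pu{n}$ is ${\rm U}(n)$. Write $\hherm{\cdot,\cdot}$ for the standard Hermitian product. For the lifts $P_i=(p_i,1)$, the number $-\herm{P_i,P_j}=1-\hherm{p_i,p_j}$ has an argument $\phi_{ij}=-\phi_{ji}\in(-\pi/2,\pi/2)$. The numbers $\A_{ijl}$ and $\phi_{ij}+\phi_{jl}+\phi_{li}$ agree modulo $2\pi$ and differ by less than $2\pi$, so they are equal. This gives the cocycle identity
\begin{equation}\label{cocycle}
\A_{234}=\A_{123}-\A_{124}+\A_{134}.
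\end{equation}

Throughout the paper we put
$$r=n-1,\qquad k=m-1,\qquad V=\C^r,\qquad G={\rm U}(r).$$
The complement of a point $\infty$ in $\partial\ch{n}$ is the Heisenberg group $\Heis=V\times\R$. The stabilizer of $\infty$ is $\Heis\rtimes(G\times\R_+)$. Here $\Heis$ acts by left translations, $G$ by the automorphisms $(z,t)\mapsto(gz,t)$, and $\R_+$ by the dilations $(z,t)\mapsto(\rho z,\rho^2t)$. There is an element $\iota\in\pu{n}$ that exchanges $0$ and $\infty$ and commutes with $G$. The fixed set of $G$ is the vertical chain $(\{0\}\times\R)\cup\{\infty\}$. A triple in this chain has Cartan invariant $\pi/2$ or $-\pi/2$ according as it is positively or negatively ordered.

Let $\X$ be the $G$-manifold of ordered $k$-tuples of distinct points of $\Heis$, and let $\X_0\subset\X$ be the subset where $x_1=0$. We map $\X$ to $\M(n,m)$ by $x\mapsto(x_1,\dots,x_k,\infty)$. The fixed set $\X^G$ is the configuration space of $k$ points in $\R$. Its components are contractible. They are indexed by the linear orders of $\{1,\dots,k\}$, or equivalently by $\Lambda$.

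\begin{prop}\label{reduction}
The space $\X_0/G$ is homeomorphic to $\M(n,m)\times\R$, and $\X/G\to\M(n,m)$ is a homotopy equivalence. The action of any $\tau\in\Sym_m$ on $\M(n,m)$ is covered by a $G$-map $\X\to\X$ that acts on $\pi_0(\X^G)=\Lambda$ as $\tau$ does.
\end{prop}

\begin{proof}
The action of $\pu{n}$ on the boundary is transitive, and its orbit map has local sections. Hence $\M(n,m)=\X_0/(G\times\R_+)$. The dilations have the $G$-invariant cross-section $\sum(|z_i|^2+|t_i|)=1$, which gives the first claim. The map $x\mapsto(x_1^{-1}x,x_1)$ is a $G$-homeomorphism $\X\to\X_0\times\Heis$, and $\Heis$ is $G$-contractible. This gives the second claim.

A permutation fixing $m$ acts on $\X$ by relabelling. The transposition $(i\ m)$ is covered by the $G$-map $x\mapsto x'$, where $x'_i=0$ and $x'_j=\iota(x_i^{-1}x_j)$ for $j\neq i$. These permutations generate $\Sym_m$. The action on $\Lambda$ is as stated, because the cyclic order of a point of $\X^G$ can be read from its Cartan invariants.
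\end{proof}

In homotopy-theoretic statements we identify $\M(n,m)$ with $\X/G$, based at the configuration $x_j=(0,-j)$. The finite-dimensional orbit spaces and subspaces that occur below are semialgebraic, so closed inclusions among them are cofibrations. Smooth $G$-manifolds are $G$-CW complexes. For a representation $U$, we write $jU$ for the sum of $j$ copies, and $S^U$ for the one-point compactification, based at $\infty$.

\section{Gram matrices, cyclic orders, direction maps}

\subsection{Gram matrices of bounded rank}

The Gram matrix identifies $V^j/G$ with the cone $\mathcal P_j$ of positive semidefinite Hermitian $j\times j$ matrices of rank at most $r$. Put
$$Y_j=S^{jV}/G=\mathcal P_j\cup\{\infty\}.$$
Then $Y_0=S^0$. For $j\geq1$, the space $Y_j$ is the unreduced suspension of the connected space of matrices of trace one in $\mathcal P_j$. Appending a zero vector gives inclusions $Y_j\subset Y_{j+1}$, whose union we denote by $Y_\infty$.

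The next proposition is of a known type. Compare the study of order complexes of Grassmannians in \cite{Zi}.

\begin{prop}\label{thom}
$Y_j$ is contractible for $1\leq j<n$. For $j\geq n$ there are homotopy equivalences $Y_j\to{\rm Th}_j$ compatible with the inclusions.
\end{prop}

\begin{proof}
Write $Q\in\mathcal P_j$ as $Q=\begin{pmatrix}q&b^*\\ b&Q'\end{pmatrix}$ with $q\in\R$. Let $Y_j'$ be the closed set consisting of $\infty$ and the matrices with $\rk Q'<r$. Increasing $q$ keeps such a matrix positive semidefinite. Its rank stays at most $r$, since it is a Gram matrix of vectors all but one of which lie in a subspace of dimension less than $r$. Letting $q$ increase to $\infty$ therefore contracts $Y'_j$ to the base point. If $j\leq r$, then $Y_j'=Y_j$.

Let $j>r$. A matrix outside $Y_j'$ is given by a subspace $L={\rm im}\,Q'$ in $\Gr_r(\C^{j-1})$, a positive definite operator $Q'|_L$, and an arbitrary vector $b\in L$. The rank condition forces $q=b^*(Q'|_L)^{-1}b$. Thus $Q\mapsto(L,\log Q'|_L,b)$ identifies $Y_j\setminus Y_j'$ with the total space of ${\rm Herm}(\gamma)\oplus\gamma$. The quotient map $Y_j\to Y_j/Y_j'={\rm Th}_j$ is the required equivalence.
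\end{proof}

The bundle ${\rm Herm}(\gamma)\oplus\gamma$ is orientable, of real rank $r^2+2r=n^2-1$. Multiplying its Thom class by the Schubert classes, we obtain the following.

\begin{co}\label{schubert}
$\widetilde H^*(Y_\infty;\Z)$ has a basis of classes $\sigma_\lambda$ of degree $n^2-1+2|\lambda|$, indexed by the partitions with at most $r$ parts. For $j\geq1$, those with $n+\lambda_1\leq j$ restrict to a basis of $\widetilde H^*(Y_j;\Z)$, and the others restrict to zero. The total rank of $\widetilde H^*(Y_j;\Z)$ is $\binom{j-1}{n-1}$.
\end{co}

\subsection{Cartan's invariant on a chain}

Let $\Phi$ be the set of functions $f:\{1,\dots,k\}\to\Z$ with $0\leq f(j)<j$ for all $j$. Put $I(f)=\{j:f(j)\neq0\}$ and $|f|=\#I(f)$. There are $k!$ such functions, and $e_j$ of them have $|f|=j$. On $\X^G$, the function $h_{ij}=h_{ijm}$ is the indicator function of $t_i<t_j$. Put
$$h_f=\prod_{j\in I(f)}h_{f(j)\,j}\ \in R.$$
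We include the short proof of the following fact from \cite{VG}.

\begin{prop}\label{vg}
The $h_f$ form a basis of $R$, and those with $|f|\leq d$ form a basis of $F_d$.
\end{prop}

\begin{proof}
We have $h_{ijl}=h_{ij}+h_{jl}+h_{li}-1$ and $h_{ji}=1-h_{ij}$. So $F_d$ is spanned by the monomials of degree at most $d$ in the $h_{ij}$ with $i<j\leq k$. Also
$$h_{ij}^2=h_{ij},\qquad h_{il}h_{jl}=h_{ij}h_{jl}+(1-h_{ij})h_{il}\quad(i<j<l).$$
These relations remove repeated second indices, starting with the largest, without raising the degree. Hence the $h_f$ with $|f|\leq d$ span $F_d$. The indicator function of a linear order is a polynomial in the $h_{ij}$. So the $k!$ functions $h_f$ span $R\cong\Z^{k!}$, and therefore form a basis.
\end{proof}

\subsection{Direction maps}

Identify $S^V$ equivariantly with the Euclidean unit sphere of $V\times\R$, so that $0$ corresponds to $(0,1)$ and $\infty$ to $(0,-1)$. Using the vector space structure of $V\times\R$, define $G$-maps
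$$\omega_{ij}(x)=\frac{x_j-x_i}{|x_j-x_i|}\in S^V\quad(i<j),\qquad
\omega_f=\bigwedge_{j\in I(f)}\omega_{f(j)\,j}:\ \X\to S^{|f|V}.$$
For $f\neq0$, the map $\omega_f$ is based. For $f=0$, it is the constant map to $0\in S^0$. On $\X^G$, the map $\omega_f$ takes the value $0$ where $h_f=1$ and the value $\infty$ where $h_f=0$. We use the same symbols for maps induced on orbit spaces.

\begin{prop}\label{split}
The maps $\omega_f:\X/G\to Y_{|f|}$, $f\neq0$, give a stable equivalence from $\X/G$ to $\bigvee_{f\neq0}Y_{|f|}$.
\end{prop}

\begin{proof}
Add the double suspensions of the $\omega_f$ to get a $G$-map
$$\Sigma^2\X\longrightarrow\bigvee_{f\neq0}\Sigma^2S^{|f|V}.$$
On the fixed set of a closed subgroup $L\subset G$, this is the same map with $V$ replaced by $V^L$. Suppose $V^L\neq0$. The pullbacks of the fundamental classes by the $\omega_f$ then form the standard basis of the integral cohomology of the configuration space of $V^L\times\R$, see \cite[Sections 6--7]{Co}. If $V^L=0$, they are the basis $h_f$ of Proposition \ref{vg}. So on each fixed set we have a cohomology isomorphism of simply connected spaces of finite type, hence a homotopy equivalence. By the equivariant Whitehead theorem, the map is a $G$-homotopy equivalence. It therefore induces a homotopy equivalence of orbit spaces.
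\end{proof}

Put $T_j=(S^V)^j/G$. For a nonempty set $I\subset\{1,\dots,j\}$, let $q_I:T_j\to Y_I$ be induced by the projection to the smash product of the factors in $I$. Here $Y_I$ is a copy of $Y_{|I|}$. The argument just given, with the K\"unneth formula in place of \cite{Co}, shows that
\begin{equation}\label{torus}
(q_I):\ T_j\longrightarrow\bigvee_{I\neq\emptyset}Y_I\quad\text{is a stable equivalence.}
\end{equation}

\begin{prop}\label{test}
Let $\alpha$ be a stable map from $\X/G$ to a based complex. If $\alpha\circ\rho=0$ for every based map $\rho:T_j\to\X/G$ with $j\leq m-2$, then $\alpha=0$.
\end{prop}

\begin{proof}
For $f\in\Phi$, define a $G$-map $\rho_f:(S^V)^{I(f)}\to\X$, $u\mapsto x$, recursively by
$$x_j=x_{f(j)}+10^{-j}u_j\quad\text{if } f(j)\neq0,\qquad x_j=(0,-j)\quad\text{if } f(j)=0.$$
By induction, the distances among $x_1,\dots,x_j$ are at least $10^{-j}$, so $x\in\X$. The map $\omega_{ij}\rho_f$ depends only on the $u_l$ with $l\leq j$, and it has the following properties.
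\begin{itemize}
\item If $i=f(j)$, it equals $u_j$.
\item If $f(j)=0$, its values lie in the open lower hemisphere. It is then $G$-homotopic to the constant map $\infty$.
\item If $f(j)\notin\{0,i\}$, shrinking $10^{-j}$ to $0$ deforms it equivariantly to a map independent of $u_j$.
\end{itemize}
Let $f'\neq f$, and let $j$ be the largest index where they differ. If $f(j)=0$, then $\omega_{f'}\rho_f$ is $G$-homotopic to the constant map $\infty$. If $f(j)\neq0$, it is $G$-homotopic to a map independent of $u_j$. Finally, $\omega_f\rho_f$ is the projection to the smash product.

Pass to orbit spaces and add disjoint base points. For $J\subset I(f)$, let $p_J$ be the self-map of $(T_{|f|})_+$ that replaces the coordinates in $J$ by $\infty$. Consider the stable map $\epsilon_f=\sum_J(-1)^{|J|}p_J$. If $f'\neq f$, then $\omega_{f'}\rho_f\epsilon_f=0$, since the terms either vanish or cancel in pairs. Also $\omega_f\rho_f\epsilon_f$ is the projection $(T_{|f|})_+\to Y_{|f|}$, which has a stable section $\beta_f$ by (\ref{torus}). Hence the maps $\rho_f\epsilon_f\beta_f$ form a right inverse of
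$$(\omega_f):\ (\X/G)_+\longrightarrow\bigvee_{f\in\Phi}Y_{|f|}.$$
This map is a stable equivalence by Proposition \ref{split}, so its right inverse is one too.

Let $\alpha'$ be the composite of $(\X/G)_+\to\X/G$ with $\alpha$. Since $\X/G$ is connected, each $\rho_f$ is homotopic on orbit spaces to a based map. So $\alpha'\rho_f=0$ for all $f$, and therefore $\alpha'=0$. As $(\X/G)_+\to\X/G$ has a stable section, $\alpha=0$.
\end{proof}

\section{The moduli space of ordered $m$-tuples and its topology}

\subsection{The moduli space of quadruples}

\begin{proof}[Proof of Theorem A]
The definitions give
\begin{equation}\label{inverse}
X_1=\frac{l_2}{l_3}e^{i\theta_1},\qquad X_2=\frac{l_1}{l_3}e^{-i\theta_2},\qquad \A_{123}=\frac{\theta_1+\theta_2-\theta_3}{2}.
\end{equation}
Using also (\ref{cocycle}), we get
\begin{equation}\label{others}
\A_{124}=\frac{-\theta_1+\theta_2-\theta_3}{2},\quad
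\A_{134}=\frac{-\theta_1+\theta_2+\theta_3}{2},\quad
\A_{234}=\frac{\theta_1+\theta_2+\theta_3}{2}.
\end{equation}
These four half-sums lie in $[-\pi/2,\pi/2]$ if and only if $\sum|\theta_i|\leq\pi$. The left side of (\ref{cg1}), multiplied by $l_3^2$, equals
\begin{align*}
D(l,\theta)&=|l|^2-2l_2l_3\cos\theta_1-2l_1l_3\cos\theta_2-2l_1l_2\cos\theta_3\\
&=2|l|^2+|y|^2-1 .
\end{align*}
So $(l,y)$ maps $\M(n,4)$ continuously into the ball, and into the sphere if $n=2$. Since $|\theta_i|\leq\pi$, the pair $(l,y)$ determines $\theta$. By (\ref{inverse}) and the theorem of \cite{CG1}, the map is injective.

Conversely, take a point $(l,y)$ of the ball, or of the sphere if $n=2$. If $l_1\leq0$, then $2(l_2^2+l_3^2)\geq(l_2+l_3)^2\geq1$. This forces $l=(0,\frac12,\frac12)$ and $y=0$. Thus all $l_i$ are positive except at three points, which we now exclude. We have
$$y_i^2\leq1-2|l|^2=4l_jl_k-(l_i-l_j-l_k)^2\leq4l_jl_k .$$
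So the formula for $y_i$ defines $\theta_i\in[-\pi,\pi]$ as a continuous function of $(l,y)$, and $D(l,\theta)\leq0$.

Suppose that $\sum|\theta_i|>\pi$. Choose $c<1$ so that the numbers $\theta_i'=c|\theta_i|$ have sum $\pi$. Then
$$D(l,\theta)>D(l,\theta')=\bigl|l_1-l_2e^{i\theta_3'}-l_3e^{-i\theta_2'}\bigr|^2\geq0,$$
which is a contradiction. Hence $\sum|\theta_i|\leq\pi$.

The triple $(X_1,X_2,A)$ defined by (\ref{inverse}) therefore satisfies (\ref{cg1}) and (\ref{cg2}), with equality in (\ref{cg1}) if $n=2$. By \cite{CG1}, it defines a point of $\M(n,4)$ that depends continuously on $(l,y)$. The invariants $\A_{124}$ and $\A_{134}$ of this point agree modulo $2\pi$ with the half-sums in (\ref{others}). They are equal to them, since all these numbers lie in $[-\pi/2,\pi/2]$. So this point is mapped to $(l,y)$, and we have a continuous inverse.
\end{proof}

\subsection{A convex model for any number of points}

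\begin{prop}\label{bary}
$\M(n,m)$ is $\Sym_m$-equivariantly homeomorphic to the quotient by ${\rm U}(n)$ of the set of $m$-tuples of distinct unit vectors of $\C^n$ with sum zero.
\end{prop}

\begin{proof}
In the ball model, the Busemann function of a boundary point $p$ is
$$b_p(x)=\log\frac{|1-\hherm{x,p}|^2}{1-|x|^2}.$$
Its Riemannian Hessian is positive semidefinite, and the kernel is the real line tangent to the geodesic towards $p$. Along a geodesic ray, its slope tends to $-1$ if the ray ends at $p$, and to $1$ otherwise.

For $m\geq3$ distinct points, $\sum b_{p_i}$ therefore has positive definite Hessian, and it tends to infinity along every ray. So it has a unique critical point. This point is equivariant under $\pu{n}$, and it depends continuously on the tuple by the implicit function theorem. It is the origin exactly when $\sum p_i=0$. Thus each congruence class contains exactly one ${\rm U}(n)$-orbit of tuples with sum zero. Moving the critical point to the origin by a transvection shows that this bijection is a homeomorphism.
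\end{proof}

\begin{proof}[Proof of Theorem B]
The Gram matrix $C=(\hherm{p_i,p_j})$ identifies $(\C^n)^m/{\rm U}(n)$ with the positive semidefinite matrices of rank at most $n$. The vectors have sum zero exactly when the row sums of $C$ vanish. Two unit vectors coincide exactly when $c_{ij}=1$. The first claim now follows from Proposition \ref{bary}.

Hermitian matrices with zero row sums are the Hermitian forms on the hyperplane $\mathbf 1^\perp\subset\C^m$, where $\mathbf 1=(1,\dots,1)$. The $m$ functionals $c_{ii}$ on this space are independent. Indeed, a relation $\sum d_ic_{ii}=0$ gives $d_i+d_j=0$ for all $i\neq j$, and $m\geq3$. The element of $\mathcal E_m$ with off-diagonal entries $-1/(m-1)$ is positive definite on $\mathbf 1^\perp$. Hence $\mathcal E_m$ is a convex body of dimension $(m-1)^2-m$, and its interior consists of its matrices of rank $m-1$.

The conditions $c_{ij}\neq1$ are equivalent to ${\rm Re}\,c_{ij}<1$. They are open and convex, and they hold in the interior. The rank condition is vacuous if $m\leq n+1$, and it defines the boundary sphere if $m=n+2$. This proves the claims for $m\leq n+2$.

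Let $m\geq n+3$. By Proposition \ref{reduction}, $\M(n,m)\times\R$ is homeomorphic to an open subset of $\mathcal P_{m-2}\times\R^{m-2}$ that meets $\{0\}\times\R^{m-2}$. The local homology at a point of this intersection is a shift of $\widetilde H_*(Y_{m-2})$. By Corollary \ref{schubert}, it has rank $\binom{m-3}{n-1}\geq2$. This cannot happen in a manifold, with or without boundary.
\end{proof}

\subsection{The cohomology of the moduli space}

Write $\M=\M(n,m)$. Let $S^{\infty V}=\bigcup_jS^{jV}$, and let $\Theta=\Lambda_+\wedge S^{\infty V}$ be the wedge of copies of $S^{\infty V}$ indexed by the cyclic orders. Then
$$\Theta^G=\Lambda_+,\qquad \widetilde H^*(\Theta/G)=R\otimes\widetilde H^*(Y_\infty).$$
The group $\Sym_m$ acts on these objects through $\Lambda$.

\begin{prop}\label{classify}
There is a $G$-map $c:\X\to\Theta$ such that the induced map $c^*:R\otimes\widetilde H^*(Y_\infty)\to\widetilde H^*(\M)$ is $\Sym_m$-equivariant and satisfies
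$$c^*(h_f\otimes\sigma)=\omega_f^*\bigl(\sigma|_{Y_{|f|}}\bigr)\qquad\text{for all } f\in\Phi,\ \sigma\in\widetilde H^*(Y_\infty).$$
\end{prop}

\begin{proof}
The stabilizer $L$ of a point of $\X\setminus\X^G$ fixes a nonzero vector of $V$. Hence $(S^{\infty V})^L$ and $\Theta^L$ are contractible. By induction over equivariant cells, every map from $\X^G$ to the fixed set of $S^{\infty V}$ or of $\Theta$ extends to a $G$-map on $\X$, uniquely up to $G$-homotopy. Let $c$ extend the map $\X^G\to\pi_0(\X^G)=\Lambda$.

Let $\tau\in\Sym_m$, and let $\tilde\tau$ be the $G$-map of Proposition \ref{reduction}. The maps $c\tilde\tau$ and $\tau c$ agree on $\X^G$, so they are $G$-homotopic. This proves the equivariance.

Compose $c$ with the map $\Theta\to S^{\infty V}$ that is the identity on the summands where $h_f=1$ and collapses the others. The composite agrees on $\X^G$ with $\omega_f:\X\to S^{|f|V}\subset S^{\infty V}$. So the two maps are $G$-homotopic, which gives the formula.
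\end{proof}

\begin{proof}[Proof of Theorem C]
Since $\dim\Heis\geq3$, the space $\X$ is simply connected. Since $G$ is compact and connected, so is $\X/G$, see \cite[II.6.3]{Br}. By Proposition \ref{split}, the sum of the suspended maps $\omega_f$ is a homology isomorphism $\Sigma\M\to\bigvee_{f\neq0}\Sigma Y_{|f|}$. Both spaces are simply connected, so it is a homotopy equivalence. By Proposition \ref{thom}, $\bigvee_{f\neq0}Y_{|f|}\simeq\W(n,m)$.

By Corollary \ref{schubert}, the classes $\omega_f^*(\sigma_\lambda|_{Y_{|f|}})$ with $|f|\geq n+\lambda_1$ form a basis of $\widetilde H^*(\M)$, and those with $|f|<n+\lambda_1$ vanish. Propositions \ref{vg} and \ref{classify} now show that $c^*$ is surjective, with
$$\ker c^*=\bigoplus_\lambda F_{n-1+\lambda_1}\otimes\sigma_\lambda .$$
This proves the formula for the cohomology.

The space $\Theta/G$ is homotopy equivalent to a simply connected suspension. So its products of classes of positive degree vanish, and the same holds in $\M$ because $c^*$ is surjective. A simply connected suspension is rationally a wedge of spheres \cite[Theorem 24.5]{FHT}. Choose some of these spheres whose classes pull back to a basis of $\widetilde H^*(\M;\Q)$, and collapse the others. The resulting map from $\M$ to a rational wedge of spheres is a rational equivalence.
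\end{proof}

\begin{co}
The Poincar\'e polynomial of $\M(n,m)$ is
$$1+t^{n^2-1}\sum_{j=n}^{m-2}e_j\binom{j-1}{n-1}_{t^2},$$
where the last factor is a Gaussian binomial coefficient. The space $\M(n,m)$ is $(n^2-2)$-connected, and it is contractible if and only if $m\leq n+1$. The moduli space $\M(n,m)/\Sym_m$ of unordered tuples has the rational cohomology of a point.
\end{co}

\begin{proof}
The first assertions follow from Theorem C and the theorems of Hurewicz and Whitehead. For the last one, the only invariants in $R\otimes\Q$ are the constants, which lie in $F_0\otimes\Q$.
\end{proof}

\subsection{The homotopy type of the moduli space}

For a connected based complex $N$, we have $\cat N<s$ if and only if the diagonal $N\to N^s$ deforms into the set of points with at least one coordinate at the base point. In that case the reduced diagonal $N\to N^{\wedge s}$ is null-homotopic. For $s=2$, the condition says that $N$ has a comultiplication $N\to N\vee N$.

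\begin{prop}\label{coH}
$\M(n,m)\simeq\W(n,m)$ if and only if $\cat\M(n,m)\leq1$. Moreover, $\cat\M(n,m)$ is nondecreasing in $m$.
\end{prop}

\begin{proof}
The space $\W(n,m)\simeq\bigvee_{f\neq0}Y_{|f|}$ is a suspension up to homotopy, so its category is at most $1$. Conversely, a comultiplication allows us to add the maps $\omega_f$ without suspending. The sum $\M\to\bigvee_{f\neq0}Y_{|f|}$ is a homology isomorphism of simply connected spaces, hence a homotopy equivalence.

Appending the point $(0,-1-\sum|x_i|)$ to $x\in\X$ is a $G$-equivariant section of the map that forgets the last point. So $\M(n,m)$ is a homotopy retract of $\M(n,m+1)$.
\end{proof}

\subsubsection{Tuples of at most $2n+1$ points}

\begin{prop}\label{smalltorus}
If $j\leq2r+1$, the reduced diagonal $T_j\to T_j\wedge T_j$ is stably null-homotopic.
\end{prop}

\begin{proof}
By (\ref{torus}), it suffices to show that $u\mapsto q_I(u)\wedge q_J(u)$ is null-homotopic for all nonempty $I$ and $J$. By symmetry we may assume that $|I\setminus J|\leq r$. Put $\nu(z)=\sum_{i\in I\cap J}|z_i|^2$, and consider the closed sets
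$$A=\{\nu\leq1\}\cup\{\infty\}\subset Y_I,\qquad B=\{\nu\geq1\}\cup\{\infty\}\subset Y_J.$$
Scaling to infinity contracts $B$. Scaling the coordinates in $I\cap J$ to zero deforms $A$ into $Y_{I\setminus J}$. The latter is either contractible, by Proposition \ref{thom}, or a pair of points in the connected space $Y_I$. So both inclusions are null-homotopic relative to the base point.

By homotopy extension, the identity maps of $Y_I$ and $Y_J$ are based homotopic to maps $\alpha$ and $\beta$ with $\alpha(A)=\infty$ and $\beta(B)=\infty$. For every $u$, we have $q_I(u)\in A$ or $q_J(u)\in B$. Hence $\alpha q_I(u)\wedge\beta q_J(u)$ is the base point.
\end{proof}

\begin{prop}\label{positive}
If $m\leq2n+1$, then $\cat\M(n,m)\leq1$.
\end{prop}

\begin{proof}
We have $m-2\leq2r+1$, and the reduced diagonal is natural for based maps. By Propositions \ref{test} and \ref{smalltorus}, the reduced diagonal of $\M$ is stably null. We finish with an argument of Berstein and Hilton \cite{BH}.

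Put $q=r^2+2r$. By Theorem C, $\M$ is simply connected. Its reduced homology is free and lies in degrees between $q$ and $2r(m-2)-r^2\leq3r^2+2r$. So $\M$ is homotopy equivalent to a $(q-1)$-connected finite complex $N$ of dimension at most $3q-4$. The space $N\wedge N$ is $(2q-1)$-connected. By the Freudenthal theorem, the reduced diagonal of $N$ is null-homotopic.

The diagonal therefore lifts to the homotopy fibre of $N\times N\to N\wedge N$. The pair $(N\times N,N\vee N)$ is $(2q-1)$-connected, and $N\vee N$ is $(q-1)$-connected. By homotopy excision \cite[Proposition 4.28]{Ha}, the map from $N\vee N$ to this fibre is $(3q-2)$-connected. Hence the diagonal deforms into $N\vee N$.
\end{proof}

\subsubsection{Six points in the boundary of the complex hyperbolic plane}

For $s\geq2$ and $a\geq1$, let
$$\varphi_{s,a}:Y_{sa}\longrightarrow Y_a^{\wedge s}$$
send a Gram matrix to its $s$ diagonal blocks of size $a$.

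\begin{prop}\label{criterion}
If $\varphi_{s,a}$ is not stably null-homotopic and $m\geq sa+2$, then $\cat\M(n,m)\geq s$.
\end{prop}

\begin{proof}
Choose $f\in\Phi$ with $|f|=sa$. Divide $I(f)$ into $s$ consecutive blocks of size $a$, and write $f=f_1+\dots+f_s$ accordingly. The reduced diagonal $\M\to\M^{\wedge s}$, followed by $\omega_{f_1}\wedge\dots\wedge\omega_{f_s}$, is $\varphi_{s,a}\omega_f$. By Proposition \ref{split}, $\omega_f$ has a stable section. So the reduced diagonal is not null-homotopic.
\end{proof}

\begin{prop}\label{six}
$\cat\M(2,6)\geq2$.
\end{prop}

\begin{proof}
Here $G=S^1$, and $\varphi_{2,2}$ is the suspension of the orbit map
$$\psi:\ \C P^3=S^7/S^1\longrightarrow S^7/(S^1\times S^1)=\C P^1*\C P^1=S^5 .$$
The source and target are double mapping cylinders with the same two ends $\C P^1$. Between the ends, $\psi$ is given by the circle bundle
$$(S^3\times S^3)/S^1\longrightarrow\C P^1\times\C P^1.$$
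Its Euler class is $x+y$ modulo $2$, where $x$ and $y$ are the generators coming from the two factors. Hence the mapping cone of $\psi$ is homotopy equivalent to the suspension of the Thom space of the associated line bundle. If $U$ is the Thom class, then ${\rm Sq}^2(Ux)=Uxy\neq0$. So ${\rm Sq}^2:H^5\to H^7$ is nonzero on the cone.

If $\psi$ were stably null, the cone would be stably equivalent to $S^5\vee\Sigma\C P^3$. On that space the operation vanishes, because ${\rm Sq}^2$ vanishes on $H^4(\C P^3;\Z/2)$. Thus $\varphi_{2,2}$ is not stably null, and Proposition \ref{criterion} applies.
\end{proof}

\subsubsection{Tuples of many points in any dimension}

It remains to prove the following.

\begin{prop}\label{essential}
For all $n\geq2$ and $s\geq2$, there is an $a$ such that $\varphi_{s,a}$ is not stably null-homotopic.
\end{prop}

We will factor a nonzero transfer map through $\varphi_{s,a}$. First we state the results from stable homotopy theory that we use. We write $B^\alpha$ for the Thom spectrum of a virtual bundle $\alpha$ over $B$.

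\vspace{2mm}

\noindent(T) {\sl Transfer} \cite{BG}, \cite[Chapter IV]{LMS}. Let $\pi:Z\to B$ be a smooth bundle of closed manifolds with vertical tangent bundle $T_\pi$. There is a stable map $B^\alpha\to Z^{\pi^*\alpha-T_\pi}$. If $\alpha$ is a vector bundle in which $Z$ is embedded fibrewise, this map is the Pontryagin--Thom collapse. Transfers are compatible with composition of bundles. The transfer for $\alpha$ is obtained from the untwisted one by fibrewise smash product with the spherical fibration of $\alpha$. It is therefore natural for stable fibre homotopy equivalences of $\alpha$, and it commutes with Thom diagonals.

\vspace{2mm}

\noindent(A) {\sl Atiyah's theorems} \cite{At}. For a closed manifold $B$, the spectrum $B^{-\alpha-TB}$ is dual to $B^\alpha$. The duality is given by the transfer and the Thom diagonal, $S^0\to B^{-TB}\to B^\alpha\wedge B^{-\alpha-TB}$. Also, every vector bundle over a finite connected complex has a positive multiple that is stably fibre homotopy trivial.

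\vspace{2mm}

\noindent(S) {\sl The Segal conjecture}, proved by Carlsson \cite{Ca}, in the pro-group form of \cite{AHJM}. Let $\Pi$ be a finite group, let $\mathcal I$ be the augmentation ideal of its Burnside ring $A(\Pi)$, and let $Y$ be a finite based $\Pi$-complex. For every $d$ there is an $N$ with the following property. If a class in the equivariant stable cohomotopy group $\widetilde\pi^0_\Pi(Y)$ vanishes on $E\Pi^{(N)}_+\wedge Y$, then it lies in $\mathcal I^d\,\widetilde\pi^0_\Pi(Y)$. Here $E\Pi^{(N)}$ is the $N$-skeleton of $E\Pi$.

\vspace{2mm}

\noindent(D) {\sl The Segal--tom Dieck splitting} \cite[Chapter V]{LMS}. For a finite group $\Pi$, the group $\pi^{\rm st}_d(B\Pi_+)$ is a direct summand of the equivariant stable stem $\pi_d^\Pi(S^0)$. A closed free $\Pi$-manifold $F$ of dimension $d$ with an invariant framing represents the element $[F/\Pi\to B\Pi]$ of this summand.

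\vspace{2mm}

\begin{proof}[Proof of Proposition \ref{essential}]
Let $K=G^s$, with Lie algebra $\kk$, act factor by factor on $W=V^s$. Regard $G$ as the diagonal subgroup of $K$. Then $\varphi_{s,a}$ is the projection
$$S^{aW}/G\longrightarrow S^{aW}/K .$$
Let $\Gamma\cong(\Z/2)^r$ be the group of diagonal matrices in $G$ with entries $\pm1$. It acts freely on $E=(S^N)^r$, where $N$ will be chosen in Step 1. Consider the principal $K$-bundles
$$P_0=E\times_\Gamma K\to B_0=E/\Gamma,\qquad P_1=E^s\times_{\Gamma^s}K\to B_1=E^s/\Gamma^s .$$
Let $W_i$ and $\kk_i$ be the vector bundles over $B_i$ associated with $W$ and $\kk$.

Put $Z=(P_0\times P_1)/K$, with projections $\pi_i:Z\to B_i$. Both $\pi_0^*W_0$ and $\pi_1^*W_1$ are canonically equal to $(P_0\times P_1)\times_KW$. The bundle $\pi_0$ has fibre $P_1$. Its vertical tangent bundle is $\pi_1^*\xi$, where $\xi=TP_1/K\cong TB_1\oplus\kk_1$. For $a\geq0$, the transfer of $\pi_0$ followed by $\pi_1$ gives a stable map
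$$\kappa_a:\ B_0^{aW_0}\longrightarrow Z^{\pi_1^*(aW_1-\xi)}\longrightarrow B_1^{aW_1-\xi}.$$

\vspace{1mm}

{\sl Step 1: $N$ can be chosen so that $\kappa_0\neq0$.}
The bundle $Z\to B_0\times B_1$ has vertical tangent bundle $\pi_1^*\kk_1$. Its transfer, followed by the collapse of $Z$, is a stable map
$$\zeta_N:\ (B_0)_+\wedge B_1^{\kk_1}\longrightarrow Z_+\longrightarrow S^0 .$$
Factor $\pi_0$ as $Z\to B_0\times B_1\to B_0$. By (T) and (A), $\kappa_0$ corresponds to $\zeta_N$ under the duality between $B_1^{-\xi}$ and $B_1^{\kk_1}$. So we must find $N$ with $\zeta_N\neq0$.

Let $\Pi=\Gamma\times\Gamma^s$ act on the manifold $K$ by $(g_0,g)\cdot x=gxg_0^{-1}$, and on $\kk$ by ${\rm Ad}(g)$. Then $Z=E^{s+1}\times_\Pi K$. Right translation gives a $\Pi$-equivariant isomorphism $TK\cong K\times\kk$. The Pontryagin--Thom construction on $K$ therefore gives a class
$$\zeta\in\widetilde\pi^0_\Pi(S^\kk),$$
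which does not depend on $N$. Its image in
$$\widetilde\pi^0_\Pi\bigl(E^{s+1}_+\wedge S^\kk\bigr)=\widetilde\pi^0\bigl((B_0)_+\wedge B_1^{\kk_1}\bigr)$$
is $\zeta_N$.

We claim that $\zeta$ is not divisible by $2$. Let $\Delta\cong\Gamma$ be the diagonal subgroup of $\Pi=\Gamma^{s+1}$, and put $\overline\Pi=\Pi/\Delta\cong(\Z/2)^{rs}$. The centralizer of $\Gamma$ in $G$ is the diagonal torus. Hence $K^\Delta=(S^1)^{rs}$, and $\kk^\Delta=\R^{rs}$ has the trivial action. The group $\overline\Pi$ acts freely on $K^\Delta$, by changing the signs of the coordinates.

Passing to $\Delta$-fixed points of maps defines a homomorphism
$$\widetilde\pi^0_\Pi(S^\kk)\longrightarrow\pi^{\overline\Pi}_{rs}(S^0).$$
It takes $\zeta$ to the class of the invariantly framed torus $K^\Delta$. Follow it by the projection to the summand in (D), and then by the Hurewicz map to $H_{rs}(B\overline\Pi;\Z/2)$. The image of $\zeta$ is the fundamental class of $(\R P^1)^{rs}\subset(\R P^\infty)^{rs}$, which is nonzero. This proves the claim.

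Next, $\mathcal I^d\subset2A(\Pi)$ for large $d$. Indeed, counting fixed points embeds $A(\Pi)$ in a finite product $\Omega$ of copies of $\Z$, with $|\Pi|\,\Omega\subset A(\Pi)$. Since $\Pi$ is a $2$-group, $\mathcal I\subset2\Omega$. So $\mathcal I^d\subset 2^d\Omega\subset2A(\Pi)$ as soon as $2^{d-1}\geq|\Pi|$.

By the claim, $\zeta\notin\mathcal I^d\,\widetilde\pi^0_\Pi(S^\kk)$ for such $d$. By (S), $\zeta$ is nonzero on $E\Pi^{(N)}_+\wedge S^\kk$ for some $N\geq1$. Since $E^{s+1}$ is $(N-1)$-connected, it receives a $\Pi$-map from $E\Pi^{(N)}$. Hence $\zeta_N\neq0$. We fix this $N$.

\vspace{2mm}

{\sl Step 2: $\kappa_a\neq0$ for arbitrarily large $a$.}
Choose a principal $K$-bundle $P\to B$ of closed manifolds such that $P$ is $(\dim Z+1)$-connected. A product of Stiefel manifolds will do. There are $K$-maps $P_0\to P$ and $P_1\to P$, and the two resulting $K$-maps $P_0\times P_1\to P$ are $K$-homotopic.

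By (A), the bundle $P\times_KaW$ is stably fibre homotopy trivial for all multiples $a$ of some positive integer. Pull a trivialization back to $B_0$ and to $B_1$. The $K$-homotopy shows that the two induced trivializations of $\pi_0^*aW_0=\pi_1^*aW_1$ are fibre homotopic. By the naturality in (T), the trivializations identify $\kappa_a$ with the $2rsa$-fold suspension of $\kappa_0$. So $\kappa_a\neq0$ for all these $a$.

\vspace{2mm}

{\sl Step 3: for large $a$, the map $\kappa_a$ factors through $\varphi_{s,a}$.}
For large $b$, there is a smooth $K$-map $v$ from $P_1$ to the product of $s$ Stiefel manifolds in $bW$, on which $K$ acts freely. Let $(w_1,\dots,w_d)$ embed $B_1$ in $\R^d$. Then $(v,w_1v,\dots,w_dv)$ embeds $P_1$ equivariantly in $(d+1)bW$. So $P_1$ embeds equivariantly in $aW$ for all large $a$.

The normal bundle of this embedding descends to a bundle $\eta$ over $B_1$ with $\eta\oplus\xi=aW_1$. The equivariant collapse onto a tubular neighbourhood induces a map $S^{aW}/K\to B_1^\eta$. The embedding also gives a fibrewise embedding of $Z=P_0\times_KP_1$ in $aW_0$, with normal bundle $\pi_1^*\eta$. By (T), the map $\kappa_a$ is represented by
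$$B_0^{aW_0}=E_+\wedge_\Gamma S^{aW}\longrightarrow S^{aW}/K\longrightarrow B_1^\eta .$$
Since $\Gamma$ lies in the diagonal subgroup $G$, the first arrow factors through $S^{aW}/G\to S^{aW}/K$, which is $\varphi_{s,a}$.

\vspace{2mm}

Choose $a$ satisfying Steps 2 and 3. A nonzero stable map then factors through $\varphi_{s,a}$, so $\varphi_{s,a}$ is not stably null-homotopic.
\end{proof}

\begin{proof}[Proof of Theorem D]
By Propositions \ref{criterion} and \ref{essential}, $\cat\M(n,m)$ tends to infinity with $m$. Let $\mu(n)$ be the largest $m$ with $\cat\M(n,m)\leq1$. By Proposition \ref{positive}, $\mu(n)\geq2n+1$. By Proposition \ref{coH}, $\M(n,m)\simeq\W(n,m)$ exactly when $m\leq\mu(n)$. Proposition \ref{six} gives $\mu(2)=5$.
\end{proof}

\noindent{\bf Remark} \ For $n=2$ we have ${\rm Th}_j\simeq\Sigma\C P^{j-1}$. So $\M(2,5)$ is homotopy equivalent to a wedge of eleven $3$-spheres and six copies of $\Sigma\C P^2$. Similarly $\M(2,4)\simeq S^3\vee S^3$, in agreement with Theorem A.

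\end{document}
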